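\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\HH{\mathbb H}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\z{\zeta}
\newcommand\al{\alpha}
\newcommand\car{Carath\'eodory}
\newcommand\re{\operatorname{Re}}
\newcommand\claim[1]{\medskip\noindent{\sc Claim #1.}}
\newcommand\endclaim{\hspace*{\fill}$\lhd$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A short proof of the classification of \car\ sets in the tridisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract:}
Kosi\'nski and McCarthy proved that an algebraic \car\ set in the tridisk is a retract or an automorphic image of the surface $x+y+z=xy+yz+zx$. We give a short proof that relies only on textbook complex analysis. It also applies to analytic subvarieties that are relatively polynomially convex but not algebraic.

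\section{Introduction}
\label{secintro}

Write $\D$ for the open unit disk, $\T$ for its boundary, and $\rho$ for the pseudo-hyperbolic distance. If $\V$ is an analytic subvariety of $\D^3$, always assumed non-empty, its \car\ distance is
\[
c_\V(p,q) \ = \ \sup\{\rho(\psi(p),\psi(q)) : \psi:\V\to\D \text{ is holomorphic}\}.
\]

\begin{defin}
The subvariety $\V$ is a \car\ set if $c_\V(p,q)=c_{\D^3}(p,q)$ for all $p,q\in\V$.
\end{defin}

The obvious examples are the retracts, that is, the sets $\V$ for which some holomorphic map $\D^3\to\V$ fixes $\V$ pointwise. Kosi\'nski and Zwonek \cite{kz21} found another:
\[
\K \ = \ \{(x,y,z)\in\D^3 : x+y+z=xy+yz+zx\}.
\]
Kosi\'nski and McCarthy showed that this completes the list of algebraic examples.

\begin{theorem}[\cite{km26}]
\label{thma1}
If a \car\ set $\V$ is the intersection of $\D^3$ with an algebraic set, then $\V$ is a retract of $\D^3$ or the image of $\K$ under an automorphism of $\D^3$.
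\end{theorem}

Our purpose is to prove this more simply. All we need from algebraicity is that it makes $\V$ relatively polynomially convex (Definition \ref{defc1}). So Theorem \ref{thma1} is a special case of the following result, which is proved in Section \ref{secd}.

\begin{theorem}
\label{thma2}
Every relatively polynomially convex \car\ set in $\D^3$ is a retract of $\D^3$ or the image of $\K$ under an automorphism of $\D^3$.
\end{theorem}

Two observations shorten the proof. First, multiplying a linear \car\ extremal by $e^{\varepsilon g}$, for a suitable polynomial $g$, shows that certain linear slices of $\V$ cannot have isolated points. This settles the case of curves in a few lines. Second, if $\V$ is a surface that is not a retract, then it contains two balanced disks through each point near a regular point. When this statement is polarized, the disks turn into straight lines. So the surface is doubly ruled, and its equation can be read off from the rulings.

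\section{History}

Agler and McCarthy \cite{am03} proved that relatively polynomially convex subsets of the bidisk with the norm-preserving extension property are retracts. Balanced disks play a central role in their argument. Thomas \cite{th03} introduced the method of improving an extremal function whose range stays away from part of $\T$. For the tridisk, Kosi\'nski and McCarthy \cite{km20} treated curves that are algebraic or have polynomially convex projections, and showed that a surface is a retract or a graph over each pair of coordinates. Maciaszek \cite{ma19} handled algebraic curves in every polydisk. Kosi\'nski and Zwonek \cite{kz21} defined \car\ sets, and observed that the arguments of \cite{km20} apply to them.

The proof of Theorem \ref{thma1} in \cite{km26} starts from the two structure theorems of \cite{km20}. It analyzes the boundary behavior of the graphing function to show that a family of its slices are finite Blaschke products of a fixed degree. It then applies a rationality theorem of Rudin \cite[Thm.~5.2.2]{ru69}, computes the degree, and concludes with a normal form due to Maciaszek \cite{ma23}. Recently Kosi\'nski and McCarthy classified the algebraic \car\ sets in all polydisks \cite{kmtg}. They use algebraicity to control branching and analytic continuation, and ask whether it can be dropped.

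We assume none of these results, but we borrow several ideas. Lemma \ref{lemc1} is a variant of Thomas's method. Versions of Lemma \ref{lemc2} appear in \cite{am03,km20,km26}, and Lemma \ref{lemc4} is modeled on a step in the treatment of the bidisk in \cite{km20}. Dividing into cases by the triangle inequality, and extending the graphing function slice by slice in one of them, follows \cite{km26}. Lemma \ref{lemc5} is Maciaszek's normal form; our proof adapts the half-plane model of $\K$ in \cite[Prop.~5.1]{kmando} to an arbitrary triangle. Polarization is a classical device, and Claim 2 below is a case of the classical principle that doubly ruled surfaces are planes or quadrics.

\section{Definitions and auxiliary results}
\label{secc}

We write $\|z\|=\max_j|z_j|$, and $Z(F)$ for the zero set in $\D^3$ of a function $F$.

\begin{defin}
\label{defc1}
Let $\widehat\V$ be the polynomially convex hull of $\overline\V$. We call $\V$ relatively polynomially convex if $\widehat\V\cap\D^3=\V$.
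\end{defin}

An algebraic subset of $\D^3$ has this property, because its defining polynomials vanish on $\widehat\V$.

\begin{defin}
A balanced disk is the range of a map
\[
\Delta_{p,u}(\z) \ = \ \left(\frac{p_j+u_j\z}{1+\bar p_ju_j\z}\right)_{j=1}^3, \qquad \z\in\D,
\]
where $p\in\D^3$ and $u\in\T^3$.
\end{defin}

Automorphisms of $\D^3$ permute the balanced disks, and the balanced disks through $0$ are the sets $\D u$ with $u\in\T^3$. Automorphisms also preserve \car\ sets and retracts. They preserve relative polynomial convexity too, being uniform limits of polynomial maps on $\overline{\D}{}^3$. We shall therefore move points to the origin freely.

Besides the basic properties of analytic sets, we use three standard theorems; see \cite{ch89,gr65,ho90}.
\begin{enumerate}
\item[(A)] (Oka--Weil.) A function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on that set.
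\item[(B)] (Normalization.) An irreducible analytic curve $C$ in $\D^3$ is the image of a connected Riemann surface $R$ under a proper holomorphic map $\gamma:R\to\D^3$ that has finite fibers and is biholomorphic over the regular part of $C$.
\item[(C)] (Second Cousin problem.) An analytic subset of $\D^3$ of pure dimension two equals $Z(F)$ for some holomorphic $F$ on $\D^3$ with $dF\neq0$ at its regular points. (In the algebraic case a square-free polynomial will do.)
\end{enumerate}

{\em From now on, $\V$ is a relatively polynomially convex \car\ set in $\D^3$.} Since $c_{\D^3}(0,q)=\|q\|$, if $0\in\V$ then
\begin{equation}
\label{eqc1}
|\psi(q)|\ \le\ \|q\| \qquad (q\in\V)
\end{equation}
for every holomorphic $\psi:\V\to\D$ with $\psi(0)=0$.

\begin{lemma}
\label{lemc1}
Let $0\in\V$, and let $q_n\in\V\setminus\{0\}$ satisfy $q_n\to q\in\V$ and $q_n/\|q_n\|\to u$. Put $I=\{j:|u_j|=1\}$ and
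\[
\Lambda \ = \ \{z\in\C^3 : \bar u_iz_i=\bar u_jz_j \text{ for all } i,j\in I\}.
\]
Then $q$ is a non-isolated point of $\V\cap\Lambda$.
\end{lemma}

\begin{proof}
We have $q=\|q\|u\in\Lambda$. Suppose that $q$ is isolated in $\V\cap\Lambda$. Then it is isolated in the polynomially convex compact set $Y=\widehat\V\cap\Lambda$. Applying (A) to the function equal to $1$ near $q$ and to $-1$ near $Y\setminus\{q\}$, we get a polynomial $g$ with $\re g(q)>0$ and $\re g<0$ on $Y\setminus\{q\}$.

Let $\phi(z)=|I|^{-1}\sum_{j\in I}\bar u_jz_j$. On $\overline\V$ we have $|\phi|\le1$. Equality at $z$ forces $z\in\Lambda\setminus\D^3$, and hence $z\in Y\setminus\{q\}$. So $|\phi|<1$ on the compact set $\overline\V\cap\{\re g\ge0\}$. It follows that $\psi=\phi e^{\varepsilon g}$ maps $\V$ into $\D$ when $\varepsilon>0$ is small. But $\psi(0)=0$ and $\phi(u)=1$, so
\[
|\psi(q_n)|/\|q_n\| \ \to\ e^{\varepsilon\re g(q)} \ > \ 1,
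\]
which contradicts \eqref{eqc1}.
\end{proof}

\begin{lemma}
\label{lemc2}
A balanced disk lies in $\V$ if it contains two points of $\V$, or if it is tangent to $\V$ at a regular point.
\end{lemma}

\begin{proof}
Move one of the two points, or the point of tangency, to $0$. The disk becomes $\D u$. In the first case let every $q_n$ be the other point. In the second let $q_n=\sigma(1/n)$, where $\sigma$ is a holomorphic curve in $\V$ with $\sigma(0)=0$ and $\sigma'(0)=u$. In both cases Lemma \ref{lemc1} applies with $\Lambda=\C u$. So the analytic subset $\V\cap\D u$ of $\D u$ is not discrete, and must be the whole disk.
\end{proof}

\begin{lemma}
\label{lemc3}
Let $f$ be holomorphic near $0\in\C^n$. Suppose that for each $u\in\T^n$ the germ $\z\mapsto f(\z u)$ extends holomorphically to $\D$, and that for each $r<1$ these extensions have a common bound $M(r)$ on $r\T$. Then $f$ extends holomorphically to $\D^n$, and $|f(z)|\le M(r)$ when $\|z\|\le r$.
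\end{lemma}

\begin{proof}
Let $\sum f_k$ be the homogeneous expansion of $f$. Cauchy's estimate gives $|f_k|\le M(r)r^{-k}$ on $\T^n$, so $|f_k(z)|\le M(r)(\|z\|/r)^k$ by the maximum principle. The series therefore converges locally uniformly on $\D^n$. Its sum is bounded by $M(r)$ on $r\T^n$, and hence for $\|z\|\le r$.
\end{proof}

\begin{lemma}
\label{lemc4}
Suppose that $\V\neq\D^3$, that $F$ is holomorphic on $\D^3$, and that $\emptyset\neq Z(F)\subseteq\V$. Then $\V=Z(F)$.
\end{lemma}

\begin{proof}
If not, we may assume that $0\in\V$ and $F(0)\neq0$. Let $U$ be the set of $u\in\T^3$ such that $F$ has a zero on $\D u$. It is open, by Hurwitz's theorem. It is non-empty, since otherwise Lemma \ref{lemc3} would extend $1/F$ holomorphically to $\D^3$. By Lemma \ref{lemc2}, $\D u\subseteq\V$ for every $u\in U$. So $\V$ contains an open piece of the torus $\frac12\T^3$. A holomorphic function that vanishes on such a piece vanishes near it. Thus $\V$ has interior, and $\V=\D^3$, a contradiction.
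\end{proof}

For $\al\in\mathbb R^3$, let
\[
\ell(z)=\al_1z_1+\al_2z_2+\al_3z_3, \qquad Q(z)=\al_1z_2z_3+\al_2z_1z_3+\al_3z_1z_2 ,
\]
and let $\K_\al=Z(\ell-Q)$. Thus $\K=\K_{(1,1,1)}$.

\begin{lemma}
\label{lemc5}
If $\al_1,\al_2,\al_3$ are the side lengths of a non-degenerate triangle, then $\K_\al$ is a connected two-dimensional complex manifold, and some automorphism of $\D^3$ maps it onto $\K$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the angle opposite $\al_j$, and let $e_j=e^{i\theta_j}$. The M\"obius map $\mu_j(\z)=(e_j-\z)/(1-e_j\z)$ sends $\T$ to the extended real line and $0$ to $e_j$, so it takes $\D$ onto the upper half-plane $\HH$. We have $e_1e_2e_3=-1$, and $\sin\theta_j=\lambda\al_j$ for some $\lambda>0$. Expanding gives
\[
\prod_{j=1}^3(e_j-z_j)+\prod_{j=1}^3(1-e_jz_j) \ = \ 2i\lambda\,\big(Q(z)-\ell(z)\big).
\]
So the biholomorphism $(\mu_1,\mu_2,\mu_3):\D^3\to\HH^3$ carries $\K_\al$ onto
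\[
\{w\in\HH^3 : w_1w_2w_3=-1\},
\]
which does not depend on $\al$. Taking principal logarithms identifies this set with a convex open subset of the complex plane $\{\xi\in\C^3:\xi_1+\xi_2+\xi_3=i\pi\}$.
\end{proof}

\section{\car\ sets for $\D^3$}
\label{secd}

We now prove Theorem \ref{thma2}. If $\dim\V=3$, then $\V=\D^3$. If $\V$ contains two points, move one to $0$; by Lemma \ref{lemc1} the other is not isolated. So if $\dim\V=0$, then $\V$ is a single point. In both cases $\V$ is a retract. The next two propositions cover the remaining dimensions.

\begin{prop}
\label{propd1}
If $\dim\V=1$, then $\V$ is a retract.
\end{prop}

\begin{proof}
Let $C$ be a one-dimensional irreducible component of $\V$, with normalization $\gamma:R\to C$. Take any $p\in\V$ and move it to $0$. Let $R'$ be the set of $t\in R$ for which $\gamma(t)$ is a non-zero regular point of $\V$. Its complement is closed and discrete, so $R'$ is connected and dense. Put
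\[
I(t) \ = \ \{j : |\gamma_j(t)|=\|\gamma(t)\|\}.
\]
Let $t\in R'$ and $i,j\in I(t)$. Since $\gamma$ parametrizes $\V$ near $q=\gamma(t)$, Lemma \ref{lemc1}, with $q_n=q$, shows that $\bar q_i\gamma_i-\bar q_j\gamma_j$ has a non-isolated zero at $t$. Hence $|\gamma_i|=|\gamma_j|$ on all of $R$. As the indices outside $I(t)$ remain non-maximal near $t$, the set $I(t)$ is locally constant on $R'$, and therefore constant. So for some $i$,
\begin{equation}
\label{eqd1}
|\gamma_i| \ = \ \|\gamma\| \quad\text{on } R.
\end{equation}

By \eqref{eqd1}, the map $\gamma_i:R\to\D$ is proper, so it takes each value the same number $m\ge1$ of times, counting multiplicity. In particular it has a zero, and $\gamma$ vanishes there too. Thus $p\in C$, and since $p$ was arbitrary, $\V=C$.

Now choose $p$ to be a regular point. Then $\gamma$ vanishes exactly once, and to first order. By \eqref{eqd1} the same is true of $\gamma_i$, so $m=1$. Hence $\gamma_i$ is biholomorphic, and $z\mapsto\gamma(\gamma_i^{-1}(z_i))$ retracts $\D^3$ onto $\V$.
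\end{proof}

\begin{prop}
\label{propd2}
If $\dim\V=2$, then $\V$ is a retract or an automorphic image of $\K$.
\end{prop}

\begin{proof}
Apply (C) to the union of the two-dimensional components of $\V$. By Lemma \ref{lemc4}, $\V=Z(F)$, with $dF\neq0$ at the regular points. Move a regular point to $0$. After rotating and permuting the coordinates, the numbers $\al_j=\partial_jF(0)$ satisfy $0\le\al_1\le\al_2\le\al_3$ and $\al_3>0$. Near $0$, the set $\V$ is a graph
\[
p(s) \ = \ (s_1,s_2,\kappa(s)),
\]
with $\kappa$ holomorphic near $0\in\C^2$. Its tangent plane at $0$ is $\{\ell=0\}$.

\medskip\noindent{\sc Case 1:} $\al_1+\al_2\le\al_3$. We show that $\V$ is a retract.

Fix $u\in\T^2$, and let $t_0=-(\al_1u_1+\al_2u_2)/\al_3$, so that $|t_0|\le1$. If $|t_0|=1$, the balanced disk $\D(u_1,u_2,t_0)$ is tangent to $\V$ at $0$. By Lemma \ref{lemc2}, $\kappa(\z u)=t_0\z$ for small $\z$.

If $|t_0|<1$, consider
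\[
G(\z,t) \ = \ \z^{-1}F(\z u_1,\z u_2,\z t).
\]
This is holomorphic near $\D\times\overline\D$, and $G(0,t)=\al_3(t-t_0)$. It has no zero $(\z,t)\in\D\times\T$. Indeed, such a zero would have $\z\neq0$, so Lemma \ref{lemc2} would give $G(\cdot,t)\equiv0$, whereas $G(0,t)\neq0$. By the argument principle, $G(\z,\cdot)$ has exactly one zero $t(\z)$ in $\D$ for each $\z\in\D$. This zero is simple, so it depends holomorphically on $\z$, and $\kappa(\z u)=\z t(\z)$ for small $\z$.

Thus Lemma \ref{lemc3} applies with $M(r)=r$, and $\kappa$ extends to a holomorphic map $\D^2\to\D$. Its graph lies in $\V$ by the identity theorem, and equals $\V$ by Lemma \ref{lemc4}. So $z\mapsto p(z_1,z_2)$ is a retraction onto $\V$.

\medskip\noindent{\sc Case 2:} $\al_1+\al_2>\al_3$. We show that $\V$ is a rotation of $\K_\al$.

The $\al_j$ are now the sides of a non-degenerate triangle. Put
\[
a_j(s) \ = \ (1-|p_j(s)|^2)\,\partial_jF(p(s)).
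\]
For small $s$, the numbers $|a_j(s)|$ are also the sides of such a triangle, so the circles $a_1+a_2\T$ and $a_3\T$ cross transversally at two points. Hence the equation
\begin{equation}
\label{eqd2}
a_1u_1+a_2u_2+a_3u_3 \ = \ 0
\end{equation}
has two solutions $u=u^\pm(s)$ in $\T^3$ with $u_1=1$, and they are real-analytic in $s$. Equation \eqref{eqd2} says that the balanced disk $\Delta_{p(s),u}(\D)$ is tangent to $\V$ at $p(s)$. By Lemma \ref{lemc2} both disks lie in $\V$. So for $u=u^\pm(s)$,
\begin{equation}
\label{eqd3}
F\left(\Big(\frac{p_j+u_j\z}{1+\bar p_ju_j\z}\Big)_{j=1}^3\right)=0,
\qquad
\bar a_1u_2u_3+\bar a_2u_1u_3+\bar a_3u_1u_2=0 .
\end{equation}
The second identity is the conjugate of \eqref{eqd2}, multiplied by $u_1u_2u_3$.

\claim{1} There are holomorphic maps $v^\pm$, from a neighborhood of $0\in\C^2$ to $\C^3$, such that $v^+(0)$ and $v^-(0)$ are linearly independent and, for all small $s$ and $\z$,
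\begin{equation}
\label{eqd4}
F\big(p(s)+\z v^\pm(s)\big)=0, \qquad Q\big(v^\pm(s)\big)=0 .
\end{equation}

The equations \eqref{eqd3} are identities between convergent power series in $s$, $\bar s$ and $\z$. They therefore remain true when $\bar s$ is replaced by an independent variable, and we set that variable equal to $0$. This leaves holomorphic functions of $s$ unchanged, and replaces antiholomorphic ones by their values at $0$. So $p_j$ is unchanged, $\bar p_j$ becomes $0$, and
\[
\bar a_j \ = \ (1-p_j\bar p_j)\,\overline{(\partial_jF)\circ p}
\]
becomes $\al_j$. The maps $u^\pm$ become holomorphic maps $v^\pm$, and \eqref{eqd3} becomes \eqref{eqd4}. The vectors $v^\pm(0)=u^\pm(0)$ are distinct and have first coordinate $1$, so they are independent.
\endclaim

\claim{2} For some $c\in\T$, we have $\ell=cQ$ on a non-empty open subset of $\V$.

Let $L^\pm(s)$ be the line $p(s)+\C v^\pm(s)$, and take $s$ small. By \eqref{eqd4}, the vectors $v^\pm(s)$ span the tangent plane of $\V$ at $p(s)$, and both $\ell$ and $Q$ vanish on the lines $L^\pm(0)$.

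The projections of $L^+(0)$ and $L^-(0)$ to the $(z_1,z_2)$-plane are distinct lines through $0$. So the projections of $L^\pm(s)$ and $L^\mp(0)$ cross at a point close to $0$. Near $0$ both lines lie in the graph of $\kappa$, so the lines themselves meet. Thus $\ell$ and $Q$ have a common zero on $L^\pm(s)$.

Since $Q(v^\pm(s))=0$, the restrictions of $\ell$ and $Q$ to $L^\pm(s)$ have degree at most one. Having a common zero, they are proportional. So whenever $Q(p(s))\neq0$, the function $\ell/Q$ is constant along both lines near $p(s)$, and the differential of its restriction to $\V$ vanishes at $p(s)$. There are such $s$ arbitrarily close to $0$, because $Q$ takes the value $-\al_1\al_2\al_3\neq0$ at the tangent vector $(\al_2,-\al_1,0)$. Fix one. Then $\ell=cQ$ on a neighborhood of $p(s)$ in $\V$, for some constant $c$.

By the identity theorem, $\ell=cQ$ on the whole balanced disk $\Delta_{p(s),u^+(s)}(\D)$, and hence on its boundary circle. That circle lies in $\T^3$, where $Q=z_1z_2z_3\bar\ell$ and so $|Q|=|\ell|$. By the maximum principle $Q$ is not identically zero on the circle, since $Q(p(s))\neq0$. Therefore $|c|=1$.
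\endclaim

If $\ell(z)=cQ(z)$, then $\ell(cz)=Q(cz)$. So the rotated surface $c\V$ contains a non-empty open subset of $\K_\al$. By Lemma \ref{lemc5}, $\K_\al$ is a connected manifold, so $\K_\al\subseteq c\V$. Lemma \ref{lemc4} gives $c\V=\K_\al$, which is an automorphic image of $\K$ by Lemma \ref{lemc5}.
\end{proof}

This completes the proof of Theorem \ref{thma2}, and with it that of Theorem \ref{thma1}.

\section{Open Problems}

The proofs of Lemma \ref{lemc1} and Proposition \ref{propd1} work unchanged in $\D^d$. So for every $d$, a one-dimensional relatively polynomially convex \car\ set in $\D^d$ is a retract. This suggests the following form of the question raised in \cite{kmtg}.

\begin{question}
For $d\ge4$, does the classification in \cite{kmtg} extend to all relatively polynomially convex \car\ sets in $\D^d$?
\end{question}

Polynomial convexity entered our argument only through Lemma \ref{lemc1}. As noted in \cite{km20}, there are retracts that lack it, so a weaker hypothesis would be more natural.

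\begin{question}
Does the conclusion of Theorem \ref{thma2} hold for every \car\ set that is the common zero set of a family of bounded holomorphic functions on $\D^3$?
\end{question}

\end{document}
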